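\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathbb I}}
\def\Z{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}
\def\gen{{\mathcal L}}
\DeclareMathOperator{\dist}{dist}

\title{Stability of infinite networks: the exact threshold for utility-maximising service allocations and a fluid criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Utility-maximising service allocations, such as MaxWeight and the $\alpha$-fair rules, stabilise a finite single-hop network at every load below $1$. We determine what replaces this fact in {\em infinite} networks with local interference and a convex rate region. If the underlying graph has exponential growth rate $b$, then every such allocation is stable at every load below $1/b$. For every utility and every load above $1/b$ there is a network on the same graph that has no stationary regime. Maximal stability thus holds exactly on the graphs of subexponential growth. No symmetry or monotonicity is assumed. We also obtain bounds independent of the network size for two multi-hop algorithms.

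We then extend the fluid-limit stability criterion to infinite networks with arbitrary bounded rates of finite range. If the fluid model is stable in the supremum norm, then the queue lengths have exponential tails, uniformly in space and time, and a stationary distribution exists.
\end{abstract}

\section{Introduction}

This paper is about large networks of queues that compete locally for service, as transmitters in a wireless network do. Jobs arrive at queue $i$ at rate $\lambda_i$, and at each instant the vector $\mu$ of service rates must lie in a convex set $\C$. The {\em load} is at most $\rho$ if $\lambda/\rho\in\C$. A {\em utility-maximising} allocation looks at the queue lengths $x=(x_i)$ and chooses $\mu\in\C$ to maximise
$$
\sum_i g(x_i)h(\mu_i).
$$
The best known examples are MaxWeight \cite{TE}, where $g(n)=n$ and $h(\mu)=\mu$, and the $\alpha$-fair rules \cite{KMT,MW}. The latter include proportional fairness, where $g(n)=n$ and $h(\mu)=\log\mu$.

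In a finite single-hop network these rules are {\em maximally stable}: without knowing $\lambda$, they make the process positive recurrent at every load below $1$ (see \cite{TE,BM}). Shneer and Stolyar \cite{SS} proved this for a wide class of functions $g$ and $h$, and bounded the steady-state mean of $g(X_i)$ {\em averaged over the network}. An average says little about a particular queue when the network is large. To construct a stationary regime of an infinite network one needs a bound for each queue that does not depend on the size of the network.

Such bounds have so far been obtained for networks with special structure. Jackson networks on countable graphs are treated in \cite{KKR,RSh}. For the rates $x_i/\sum_j a_{j-i}x_j$ on $\Z^d$, Sankararaman, Baccelli and Foss \cite{SBF} constructed a stationary regime using monotonicity and translation invariance, and exponential tails were established in \cite{BS}. In \cite{SS} periodicity is used to turn the averaged bound into a bound for each queue, for the same rates and some transforms of them. A symmetric multi-hop network is treated there too. Very recently Kalimulina \cite{Ka} proved stability of BackPressure in a random environment on graphs of polynomial growth. In her model each site has its own server, so the maximisation is carried out separately at each site. These results leave open the basic question of whether utility-maximising allocations are maximally stable in infinite networks.

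We show that the answer is decided by the geometry of the network. Let the queues be located at the sites of a graph $\G$ of bounded degree, and let only queues at equal or adjacent sites interfere. Let
$$
b=\limsup_{n\to\infty}|\B_n(o)|^{1/n}
$$
be the growth rate of the balls in $\G$. Our main result (Corollary \ref{cor:threshold}) is that, {\em whatever the functions $g$ and $h$, the load up to which utility maximisation guarantees stability on $\G$ is exactly $1/b$}. On $\Z^d$, for example, all these allocations are maximally stable, for arbitrary inhomogeneous constraints and arrival rates. On the binary tree they guarantee half of the capacity and no more.

The threshold comes from a two-sided estimate. For the worst network with load $\rho$, the size of $g(X_o)$ is governed by the growth series
$$
\sum_v\theta^{\dist(o,v)},
$$
which gives an upper bound for every $\theta>\rho$ (Theorem \ref{thm:upper}) and a lower bound for every $\theta<\rho$ (Theorem \ref{thm:lower}). This is also a statement about finite networks. At a fixed load and with bounded degrees, one queue under MaxWeight may be as large as a power of the number of nodes, while the average queue stays bounded.

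Earlier failures of MaxWeight are caused by multi-hop routing \cite{BDW}, by flow-level dynamics \cite{VBS} or by heavy tails \cite{MMT}. Our example has none of these features. It is a family of stable $M/M/1$ queues in which a server is allowed to help some neighbours. Several short queues together outweigh one long queue, and this effect is multiplied from one level of a tree to the next.

The second part of the paper deals with rates that need not maximise anything. For finite networks the standard tool is the fluid-limit criterion of \cite{RS,Dai}. Its proof applies Foster's criterion to the norm of the state. In an infinite network that norm, whether a sum or a supremum, is typically infinite at all positive times. We prove that the criterion nevertheless holds, on every graph of bounded degree (Theorem \ref{thm:fluid}). We apply it to two models from \cite{SS}. The first has Shannon rates with background noise, and stability is obtained there only for finite networks. The second is the multi-hop network, for which we allow general symmetric interference and routing.

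Several ideas are borrowed. The unweighted form of our Lyapunov function is that of \cite{SS}. Exponentially decaying spatial weights are a familiar device for infinite particle systems, and are used for BackPressure in \cite{Ka}. Cutting a graph along a sphere of geometrically distributed radius goes back to \cite{LS}, and related decompositions were used to design scheduling algorithms in \cite{JS}. Here the cut serves only to analyse the global optimiser. The growth of balls plays a comparable role in the local approximation of static max-min linear programs \cite{FKMS}. Theorem \ref{thm:fluid} is similar in spirit to Toom's theorem \cite{Toom} on noisy eroders, although the proof is different.

In summary, the paper contains the following results.
\begin{itemize}
\item A moment bound for each individual queue under a general utility-maximising allocation, which gives stability of infinite networks at loads below $1/b$.
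\item A matching lower bound, for every graph and every utility, which gives instability above $1/b$.
\item Size-independent bounds in multi-hop networks without symmetry, under a variant of proportional fairness and under BackPressure.
\item A fluid criterion for stability and exponential tails in infinite networks.
\end{itemize}
We do not address uniqueness of stationary regimes, or the boundary case $\rho=1/b$.

\subsection{Structure of the paper}

Section \ref{sec:upper} introduces the single-hop model and proves the upper bound. Section \ref{sec:lower} proves the lower bound and identifies the threshold. Multi-hop networks are considered in Section \ref{sec:multi}. Section \ref{sec:fluid} contains the fluid criterion and can be read independently of the others. Time is continuous throughout.

\subsection{Basic notation, conventions and definitions}\label{sec:basic}

The graph $\G$ is infinite and connected, with degrees at most $D$. Its vertices are called {\em sites}, and $\B_n(o)$ is the set of sites within distance $n$ of $o$. For a set $\Lambda$ of sites put
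$$
Z_o^\Lambda(\theta)=\sum_{v\in\Lambda}\theta^{\dist(o,v)},
$$
and omit $\Lambda$ when it is the set of all sites. The growth rate $b\ge1$ does not depend on $o$, and $1/b$ is the radius of convergence of $Z_o$.

A {\em network on $\G$} has a set $\N$ of queues. Each queue is located at a site, and each site holds between $1$ and $m$ queues, for some $m<\infty$. The distance between queues is the distance between their sites, and $i\in\Lambda$ means that queue $i$ is located in $\Lambda$. States are vectors $x\in\Z_+^\N$, and $e_i$ is the $i$-th unit vector. A state is {\em finite} if $\sum_i x_i<\infty$. Product spaces carry the product topology, and vectors are ordered coordinate-wise. We write $\I$ for an indicator and $\E[Y;A]$ for $\E[Y\,\I(A)]$, and we put $0/0=0$.

The {\em truncation} of a network to a finite set $\Lambda$ is obtained by keeping all queues outside $\Lambda$ empty. We write $X^\Lambda$ for a random state whose law is stationary for this truncation. The network is {\em uniformly stable} if every truncation has a stationary distribution and, for each $i$, the family of all the variables $X_i^\Lambda$ is tight.

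Two standard facts will be used.

{\em Drift bound} (see, e.g., \cite{GZ}). Let a countable Markov chain have bounded total jump rates and generator $\gen$. Suppose that $\gen F\le c-U$, where $F,U\ge0$ and the sets $\{U\le u\}$ are finite. Then a stationary distribution exists, and $\E U\le c$ under every stationary distribution.

{\em Continuity.} Transition rates have {\em finite range} if the rate of a transition at queue $i$ depends only on the queues within a fixed distance of $i$. Bounded rates of finite range define a Markov process on $\Z_+^\N$ through the graphical construction with Poisson clocks. In this construction $X_i(t)$ is determined by an almost surely finite set of clocks and initial coordinates. In particular, the process is Feller.

\section{Single-hop networks: stability and moment bounds}\label{sec:upper}

\subsection{Model and assumptions}\label{sec:model}

Jobs arrive at the queues in independent Poisson streams with rates $\lambda_i\in[\lambda_-,\lambda_+]\subset(0,\infty)$. A queue served at rate $\mu_i$ loses one job with intensity $\mu_i$. The rate region $\C\subset[0,R]^\N$ is closed, convex and coordinate-convex. The last property means that $0\le\mu'\le\mu\in\C$ implies $\mu'\in\C$. Interference is local in the following sense.

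\medskip
{\it Condition (I):} if $\mu,\mu'\in\C$, and $\dist(i,j)\ge2$ whenever $\mu_i>0$ and $\mu'_j>0$, then $\mu+\mu'\in\C$.
\medskip

Condition (I) holds for the closed convex hull of the independent sets of $\G$, which is the usual wireless model. It also holds for bandwidth-sharing constraints $\sum_iA_{li}\mu_i\le c_l$ if queues that use a common link are neighbours. Interference of any finite range is covered by adding edges to $\G$.

The conditions on the utility are essentially those of \cite{SS}, with $g$ required to be unbounded.

\medskip
{\it Condition (G):} $g$ is non-decreasing on $\Z_+$, $g(0)=0<g(1)$, $g(n)\to\infty$ and $g(n+1)/g(n)\to1$.

{\it Condition (H):} $h$ is strictly increasing, concave and differentiable on $(0,\infty)$, and $h(0)=h(0+)\ge-\infty$.
\medskip

Thus $h'$ is positive, continuous and non-increasing. We write $G(n)=g(0)+\dots+g(n)$.

For a finite state $x$, let $\C(x)$ consist of those $\mu\in\C$ that vanish at the empty queues. Let $\Psi(x)$ be the set of maximisers of
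$$
\sum_{i:\,x_i>0}g(x_i)h(\mu_i)\quad\text{over }\mu\in\C(x).
$$
A {\em utility-maximising allocation} is any choice of $\psi(x)\in\Psi(x)$. It defines a Markov chain on each truncation.

In an infinite state the utility is a divergent sum, so we define optimality by passing to the limit. Call $(x,\mu)$ an {\em optimal pair} if it belongs to the closure of the set $\{(x,\mu):x\text{ finite},\ \mu\in\Psi(x)\}$. A {\em stationary regime} of the infinite network is a random optimal pair $(X,\mu)$ that satisfies the balance equation
\begin{equation}\label{eq:balance}
\E\sum_i\Bigl[\lambda_i\bigl(u(X+e_i)-u(X)\bigr)+\mu_i\bigl(u(X-e_i)-u(X)\bigr)\Bigr]=0
\end{equation}
for every bounded function $u$ of finitely many coordinates. Note that $\mu_i=0$ when $X_i=0$. The network is {\em stable} if it has a stationary regime.

If $\psi$ has finite range, it extends to all states and defines an infinite Markov process. Every stationary distribution of that process gives a stationary regime $(X,\psi(X))$. Our positive results establish uniform stability, and our negative results exclude even stability. By the next lemma, the choice of definition therefore does not affect them.

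\begin{lemma}\label{lem:limit}
A uniformly stable network has a stationary regime $(X,\mu)$ in which $X$ is a weak limit of variables $X^\Lambda$. If $\psi$ has finite range, the law of $X$ is a stationary distribution of the infinite Markov process.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Along a suitable sequence of sets $\Lambda$ increasing to $\G$, the pairs $(X^\Lambda,\psi(X^\Lambda))$ converge weakly to some $(X,\mu)$. The limit is an optimal pair, since these form a closed set. For fixed $u$, the integrand in \eqref{eq:balance} is bounded and continuous, and its mean is zero for all large $\Lambda$. Hence \eqref{eq:balance} holds in the limit.

If $\psi$ has finite range, realise the convergence $X^\Lambda\to X$ almost surely and run all the processes with the same clocks. By continuity, $X^\Lambda(t)\to X(t)$ almost surely for each $t$. So $X(t)$ has the law of $X$.
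\end{proof}

\subsection{Stability and moment bounds}

\begin{theorem}\label{thm:upper}
Consider the model of Section \ref{sec:model} with load at most $\rho<1$, under any utility-maximising allocation. Fix $\theta\in(\rho,1)$. Then every truncation is positive recurrent, and for every queue $i$ at a site $o\in\Lambda$,
\begin{equation}\label{eq:upper}
\E g(X_i^\Lambda)\le C\,Z_o^\Lambda(\theta),
\end{equation}
where $C$ depends only on $g,h,\rho,\theta,\lambda_\pm$ and $m$.

In particular, if $\rho<\theta<1/b$, then the network is uniformly stable and has a stationary regime with $\E g(X_i)\le CZ_o(\theta)<\infty$.
\end{theorem}

The allocation at one queue may depend on the state of the whole network. To localise its optimality, we construct a feasible vector that is close to a given $\nu$ near $o$ and close to a given $\mu$ far from $o$.

\begin{lemma}\label{lem:interp}
Let $\mu,\nu\in\C$, $\theta\in(0,1)$ and $w_i=\theta^{\dist(o,i)}$. Then the vector with coordinates
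$$
(1-w_i)\mu_i+w_i\theta\nu_i
$$
belongs to $\C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
For $k=0,1,\ldots$ put
$$
\mu_i^{(k)}=\nu_i\,\I\bigl(\dist(o,i)<k\bigr)+\mu_i\,\I\bigl(\dist(o,i)>k\bigr).
$$
Coordinate-convexity and Condition (I) give $\mu^{(k)}\in\C$. Since $\C$ is closed and convex, it contains $\sum_k(1-\theta)\theta^k\mu^{(k)}$. The weights $(1-\theta)\theta^k$ with $k>\dist(o,i)$ add up to $\theta w_i$, and those with $k<\dist(o,i)$ add up to $1-w_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\nu=\lambda/\rho\in\C$ and $c_j=w_jh'(\theta\nu_j)$. Let $x$ be a finite state and write $\psi=\psi(x)$. The restriction of $\nu$ to the non-empty queues lies in $\C(x)$ and has finite utility. Hence $h(\psi_j)>-\infty$ whenever $x_j>0$.

Apply Lemma \ref{lem:interp} to $\psi$ and this restriction. The resulting vector lies in $\C(x)$. By the optimality of $\psi$ and the concavity of $h$,
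\begin{equation}\label{eq:compare}
\sum_{j:\,x_j>0}g(x_j)h(\psi_j)\ge\sum_{j:\,x_j>0}g(x_j)\bigl[(1-w_j)h(\psi_j)+w_jh(\theta\nu_j)\bigr].
\end{equation}
The unweighted terms cancel. Using concavity again,
\begin{equation}\label{eq:local}
0\le\sum_{j:\,x_j>0}w_jg(x_j)\bigl(h(\psi_j)-h(\theta\nu_j)\bigr)\le\sum_jc_jg(x_j)(\psi_j-\theta\nu_j).
\end{equation}

Let $F(x)=\sum_{j\in\Lambda}c_jG(x_j)$, and let $\gen$ be the generator of the truncation. By \eqref{eq:local},
\begin{equation}\label{eq:drift}
\gen F(x)=\sum_{j\in\Lambda}c_j\bigl(\lambda_jg(x_j+1)-\psi_jg(x_j)\bigr)\le\sum_{j\in\Lambda}c_j\lambda_j\Bigl(g(x_j+1)-\frac\theta\rho\,g(x_j)\Bigr).
\end{equation}
Put $\varepsilon=(\theta/\rho-1)/2$. By Condition (G) there is $C_0$ such that $g(n+1)\le C_0+(1+\varepsilon)g(n)$ for all $n$. So the last bracket in \eqref{eq:drift} is at most $C_0-\varepsilon g(x_j)$.

The chain is irreducible, because all $\lambda_j$ are positive and $\psi(x)\ne0$ for $x\ne0$. The drift bound now gives positive recurrence and
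$$
\varepsilon\sum_{j\in\Lambda}c_j\lambda_j\,\E g(X_j^\Lambda)\le C_0\sum_{j\in\Lambda}c_j\lambda_j .
$$
The ratios $c_j\lambda_j/w_j$ lie between two positive constants, $w_i=1$, and $\sum_{j\in\Lambda}w_j\le mZ_o^\Lambda(\theta)$. This proves \eqref{eq:upper}. The last assertion follows from $g(n)\to\infty$, Lemma \ref{lem:limit} and Fatou's lemma.
\end{proof}

\begin{remark}
For proportional fairness $c_j\lambda_j=w_j\rho/\theta$, and \eqref{eq:drift} gives the explicit bound
$$
\E X_i^\Lambda\le\frac{m\rho}{\theta-\rho}\,Z_o^\Lambda(\theta).
$$
On $\Z^d$ we have $Z_o(\theta)=\bigl(\frac{1+\theta}{1-\theta}\bigr)^d$, so this bound is uniform over all queues.
\end{remark}

\begin{remark}
If $b=1$ and $h(0)>-\infty$, stability holds without convexity of $\C$. Indeed, normalise $h(0)=0$, compare $\psi$ with each vector $\mu^{(k)}$ from the proof of Lemma \ref{lem:interp}, and average the resulting inequalities. This gives \eqref{eq:compare} with $\theta h(\nu_j)$ in place of $h(\theta\nu_j)$. Fix $\theta'\in(\rho,1)$. For $\theta$ close to $1$ we have $\theta h(\nu_j)\ge h(\theta'\nu_j)$ for all $j$, and the proof continues with $\theta'\nu_j$ in place of $\theta\nu_j$.
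\end{remark}

\section{Single-hop networks: instability and the exact threshold}\label{sec:lower}

We now show that the growth series in Theorem \ref{thm:upper} is really present in the queue lengths. Throughout this section we fix the graph $\G$, a site $o$, functions $g$ and $h$ satisfying Conditions (G) and (H), and numbers
$$
0<\theta<\gamma<\rho<1 .
$$

\subsection{Model}\label{sec:example}

Each site $v$ holds one {\em main} queue, also denoted by $v$, and $\ell$ {\em auxiliary} queues. Every queue $i\ne o$ has a {\em parent} $i^*$. The parent of an auxiliary queue is the main queue at the same site. The parent of a main queue $v\ne o$ is the main queue at some neighbouring site closer to $o$. The main queues thus form a tree in which $v$ has depth $\dist(o,v)$. Let $\mathcal K(v)$ be the set of main children of $v$, so that $|\mathcal K(v)|\le D$.

All arrival rates equal $\rho$. Every queue owns a server. This server either serves its owner at rate $1$, or serves all the children of its owner simultaneously, at rate $\gamma$ each. One may think of a frequency band that the children can reuse while the owner is silent. With time-sharing, the rate region is
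$$
\C=\bigl\{\mu\ge0:\ \text{there is }s\in[0,1]^\N\text{ such that }\mu_i\le1-s_i+\gamma s_{i^*}\text{ for all }i\bigr\},
$$
where $s_{o^*}=0$.

This set is compact, convex and coordinate-convex. To check Condition (I), let $\mu,\mu'$ be as in that condition, with corresponding vectors $s,s'$. No queue in the support of one of $\mu,\mu'$ has its parent in the support of the other. Hence the vector equal to $s$ on the support of $\mu$, to $s'$ on the support of $\mu'$, and to $1$ elsewhere shows that $\mu+\mu'\in\C$.

Taking $s=0$ shows that $(1,1,\ldots)\in\C$. Since $\mu_o\le1$ on $\C$, the load is exactly $\rho$. If the servers never helped the children, the network would consist of independent stable $M/M/1$ queues.

\subsection{Lower bounds and instability}

\begin{theorem}\label{thm:lower}
There is $\ell$, depending only on $g,h,\theta,\gamma,\rho$ and $D$, for which the network of Section \ref{sec:example} has the following properties. Under any utility-maximising allocation, for all $n$ and all finite $\Lambda\supset\B_n(o)$,
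\begin{equation}\label{eq:lower}
\E\,\frac1{1+g(X_o^\Lambda)}\le\frac1{\theta\,Z_o^{\B_n(o)}(\theta)} .
\end{equation}
If $\theta>1/b$, the infinite network has no stationary regime.
\end{theorem}

For an optimal pair $(x,\mu)$ define the {\em price} of queue $i$ by
$$
z_i=g(x_i)\,\frac{h'(\max\{\mu_i,\gamma\})}{h'(\gamma)} .
$$
Put $\beta=h'(2)/h'(\gamma)\in(0,1]$. Since $\mu_i\le1+\gamma<2$,
\begin{equation}\label{eq:price}
\beta g(x_i)\le z_i\le g(x_i),\qquad\text{and}\qquad z_i=g(x_i)\ \text{ if }\mu_i\le\gamma .
\end{equation}
The only consequence of optimality that we need is that a queue must outbid its children in order to use its own server.

\begin{lemma}\label{lem:exchange}
If $(x,\mu)$ is an optimal pair and $\mu_v>\gamma$, then $z_v\ge\gamma\sum_{j:\,j^*=v}z_j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Prices are continuous in $(x,\mu)$, and the condition $\mu_v>\gamma$ is open. So we may assume that $x$ is finite and $\mu\in\Psi(x)$. Then $x_v>0$, and $s_v<1$ for any $s$ corresponding to $\mu$.

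Increase $s_v$ by a small $t>0$. This shows that we stay in $\C(x)$ if we decrease $\mu_v$ by $t$ and increase $\mu_j$ by $\gamma t$ for each non-empty child $j$ of $v$. By optimality and concavity, with sums over these children,
$$
g(x_v)\bigl(h(\mu_v)-h(\mu_v-t)\bigr)\ge\sum_jg(x_j)\bigl(h(\mu_j+\gamma t)-h(\mu_j)\bigr)\ge\gamma t\sum_jg(x_j)h'\bigl(\max\{\mu_j,\gamma\}+\gamma t\bigr).
$$
Divide by $t\,h'(\gamma)$ and let $t\downarrow0$.
\end{proof}

A queue that does not use its own server is served at rate at most $\gamma<\rho$, and so it grows. One therefore expects $z_v$ to be at least about $\gamma\sum_{c\in\mathcal K(v)}z_c$ most of the time. We have no information on the dependence between the queues, and so we prove this in terms of the functional
$$
\|Y\|_{-p}=(\E Y^{-p})^{-1/p}.
$$
By the reverse Minkowski inequality, it is superadditive on positive random variables with any joint law. For large $p$ it is also insensitive to a constant factor in $\E Y^{-p}$. The auxiliary queues are there to compensate for the effects of short queues.

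\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\eta=(\rho-\gamma)/3$ and $K=2+1/\eta$. Choose the remaining constants in the following order:
\begin{itemize}
\item $p\ge1$ such that $K^{-1/p}\gamma\ge\theta$;
\item $L\ge1$ such that the non-increasing function $f(r)=(L+g(r))^{-p}$ satisfies
\begin{equation}\label{eq:slow}
\rho f(r+1)\ge(\rho-\eta)f(r)\quad\text{for all }r\in\Z_+ ;
\end{equation}
\item an integer $k$ such that $k\beta g(1)\ge DL$;
\item an integer $\ell>k$ such that $3k\le\eta\beta^p\rho(\ell-k)$.
\end{itemize}
The choice of $L$ is possible because, by Condition (G), $(L+g(r+1))/(L+g(r))\to1$ uniformly in $r$ as $L\to\infty$. Since $\eta\le\rho/3$, \eqref{eq:slow} implies $f(r)\le\frac32f(r+1)$.

Let $(X,\mu)$ be either $(X^\Lambda,\psi(X^\Lambda))$ or a stationary regime of the infinite network, and let $v\in\B_n(o)$. In both cases \eqref{eq:balance} holds for bounded functions of the queues at site $v$. Let $A_v$ be the number of non-empty auxiliary queues at $v$, and put
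$$
Y_v=L+z_v,\qquad U_v=L+\gamma\sum_{c\in\mathcal K(v)}(L+z_c).
$$

{\em Step 1.} We show that
\begin{equation}\label{eq:aux}
\E[f(X_v);A_v<k]\le\eta\beta^p\,\E f(X_v).
\end{equation}
Apply \eqref{eq:balance} to $u=f(X_v)(k-A_v)^+$ and consider the four kinds of transition.
\begin{itemize}
\item Arrivals at auxiliary queues contribute at most $-\rho(\ell-k)f(X_v)\I(A_v<k)$.
\item Departures from auxiliary queues change $u$ only when $A_v\le k$. Their total rate is then at most $2k$, so they contribute at most $2kf(X_v)$.
\item Arrivals at $v$ do not increase $u$.
\item Departures from $v$ have rate at most $2$ and increase $u$ by at most $kf(X_v)/2$.
\end{itemize}
Hence $\rho(\ell-k)\E[f(X_v);A_v<k]\le3k\,\E f(X_v)$, which gives \eqref{eq:aux}.

{\em Step 2.} Consider the event $\Omega_v=\{\mu_v>\gamma,\ A_v\ge k\}$. On this event, Lemma \ref{lem:exchange}, \eqref{eq:price} and the choice of $k$ give
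$$
g(X_v)\ge z_v\ge\gamma\sum_{c\in\mathcal K(v)}z_c+\gamma k\beta g(1)\ge\gamma\sum_{c\in\mathcal K(v)}(L+z_c).
$$
Therefore
\begin{equation}\label{eq:good}
f(X_v)\le Y_v^{-p}\le U_v^{-p}\quad\text{on }\Omega_v .
\end{equation}
Equation \eqref{eq:balance} with $u=\I(X_v\ge r)$ reads $\rho\,\P(X_v=r-1)=\E[\mu_v;X_v=r]$. Multiplying by $f(r)$ and summing over $r\ge1$, we get
$$
\rho\,\E f(X_v+1)=\E[\mu_vf(X_v)].
$$
Now $\mu_v\le\gamma+\I(A_v<k)+\I(\Omega_v)$. So \eqref{eq:slow}, \eqref{eq:aux} and \eqref{eq:good} yield
$$
(\rho-\eta)\,\E f(X_v)\le(\gamma+\eta)\,\E f(X_v)+\E U_v^{-p},
$$
that is,
\begin{equation}\label{eq:f}
\eta\,\E f(X_v)\le\E U_v^{-p}.
\end{equation}

{\em Step 3.} By \eqref{eq:price}, $Y_v^{-p}=f(X_v)$ when $\mu_v\le\gamma$, and $Y_v^{-p}\le\beta^{-p}f(X_v)$ always. The events $\{\mu_v\le\gamma\}$, $\{A_v<k\}$ and $\Omega_v$ cover the sample space. Using \eqref{eq:aux}, \eqref{eq:good} and \eqref{eq:f},
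$$
\E Y_v^{-p}\le\E f(X_v)+\eta\,\E f(X_v)+\E U_v^{-p}\le K\,\E U_v^{-p}.
$$
By superadditivity and the choice of $p$,
$$
\|Y_v\|_{-p}\ge K^{-1/p}\|U_v\|_{-p}\ge\theta\Bigl(L+\sum_{c\in\mathcal K(v)}\|Y_c\|_{-p}\Bigr).
$$
Iterating this from $o$ down to depth $n$, we obtain
$$
\|Y_o\|_{-p}\ge\theta L\,Z_o^{\B_n(o)}(\theta).
$$
Finally, $1/(1+g(X_o))\le L/Y_o$, and $\E Y_o^{-1}\le1/\|Y_o\|_{-p}$ by Jensen's inequality. This proves \eqref{eq:lower}.

For a stationary regime the same bound holds for every $n$. If $\theta>1/b$, it forces $\E(1+g(X_o))^{-1}=0$, which is impossible since $X_o$ is finite.
\end{proof}

\subsection{The exact threshold}

Theorems \ref{thm:upper} and \ref{thm:lower} together give our main result.

\begin{corollary}\label{cor:threshold}
Let $\G$ be an infinite connected graph of bounded degree with growth rate $b$, and let $g$ and $h$ satisfy Conditions (G) and (H). Consider networks on $\G$ that satisfy the assumptions of Section \ref{sec:model}, under utility-maximising allocations.
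\begin{itemize}
\item[(i)] If $\rho<1/b$, every network with load at most $\rho$ is uniformly stable, and hence stable.
\item[(ii)] If $1/b<\rho<1$, some network with load $\rho$ is not stable, although all its truncations are positive recurrent.
\end{itemize}
In particular, utility maximisation is maximally stable for all networks on $\G$ if and only if $\G$ has subexponential growth.
\end{corollary}

\begin{remark}
For MaxWeight, the network of Section \ref{sec:example} admits an allocation of finite range. The server of $v$ works for the children exactly when $x_v<\gamma\sum_{j:\,j^*=v}x_j$. Part (ii) then says that this ordinary Markov process has no stationary distribution.
\end{remark}

\begin{remark}
Let $\G$ be the rooted $b$-ary tree, let $\Lambda=\B_n(o)$ contain $N$ sites, and let $\rho>1/b$. For $\theta>1/b$, the sum $Z_o^\Lambda(\theta)$ is of order $N^{1+\log_b\theta}$. So for every $\varepsilon>0$, every network with load $\rho$ has $\E g(X_i^\Lambda)=O(N^{1+\log_b\rho+\varepsilon})$ at the root, and some network has $g(X_o^\Lambda)\ge N^{1+\log_b\rho-\varepsilon}$ with probability tending to $1$. The average of $\E g(X_i^\Lambda)$ over all queues stays bounded, by the unweighted form of \eqref{eq:drift}.
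\end{remark}

\section{Stability analysis of multi-hop networks}\label{sec:multi}

We now let jobs move between queues. In a truncation, a job sent outside $\Lambda$ leaves the network. Utility maximisation alone can fail even in finite multi-hop networks \cite{BDW}. We therefore consider two algorithms that are known to work in the finite case, and show that Lemma \ref{lem:interp} gives size-independent bounds for both.

\subsection{A proportionally fair allocation with arbitrary routing}

Let $\C$ be as in Section \ref{sec:model}. Exogenous jobs arrive at queue $i$ at rate $\lambda_i^0>0$. After service at $i$, a job joins $j$ with probability $P_{ij}$, where $P$ is any substochastic matrix. The total arrival rates are $\lambda=\sum_{n\ge0}\lambda^0P^n$, and we assume that $\nu=\lambda/\rho\in\C$.

For a finite state $x$ put, with $0^0=1$,
$$
\Phi(x)=\max_{\mu\in\C}\prod_i\mu_i^{x_i},\qquad\varphi_i(x)=\frac{\Phi(x)}{\Phi(x-e_i)}\ \text{ if }x_i>0,
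$$
and $\varphi_i(x)=0$ otherwise. This is the modified proportionally fair allocation of Massouli\'e \cite{Ma}. It uses neither the arrival rates nor the routing. Let $\psi$ be the proportionally fair allocation, which attains the maximum in $\Phi$. Using $\psi(x)$ as a candidate in $\Phi(x\mp e_i)$ gives
\begin{equation}\label{eq:sandwich}
\varphi_i(x)\le\psi_i(x)\le\varphi_i(x+e_i).
\end{equation}
In particular, $\varphi(x)\in\C$.

\begin{theorem}\label{thm:pf}
Let $\rho<\theta<1$ and $0\le t<\log(\theta/\rho)$. Under the allocation $\varphi$ every truncation is positive recurrent, and for every queue $i$ at a site $o\in\Lambda$,
$$
\log\E e^{tX_i^\Lambda}\le\frac{t\,m\,\theta}{\theta-e^t\rho}\,Z_o^\Lambda(\theta).
$$
In particular, the network is uniformly stable if $\rho<1/b$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
All indices range over the queues in $\Lambda$. The truncation is an irreducible open Whittle network with total arrival rates $\lambda_j^\Lambda\le\lambda_j$. It therefore has the invariant measure $\prod_j(\lambda_j^\Lambda)^{x_j}/\Phi(x)$; see \cite[Chapter 1]{Se}.

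Let $w$ be as in Lemma \ref{lem:interp} and $S(x)=\sum_jw_jx_j$. For $0\le s\le t$ put $\kappa_j=\lambda_j^\Lambda e^{sw_j}\le e^t\rho\nu_j$. Let $\pi_s$ be the probability measure proportional to $\prod_j\kappa_j^{x_j}/\Phi(x)$. This expression is at most $(e^t\rho)^{\sum_jx_j}$, so $\pi_s$ is well defined and has finite moments. It is the law of $X^\Lambda$ tilted by $e^{sS}$.

Differentiate $\sum_jx_j\log\mu_j$ at $\psi(x)$ in the direction of the vector given by Lemma \ref{lem:interp}. Optimality yields
$$
\theta\sum_{j:\,x_j>0}\frac{w_jx_j\nu_j}{\psi_j(x)}\le S(x).
$$
Since $\pi_s(x+e_j)=\pi_s(x)\kappa_j/\varphi_j(x+e_j)$, this and \eqref{eq:sandwich} give
$$
\sum_jw_jx_j\,\pi_s(x+e_j)\le\frac{e^t\rho}{\theta}\,S(x)\,\pi_s(x).
$$
Sum over $x$. The left-hand side becomes $\sum_jw_j\E_{\pi_s}(X_j-1)^+\ge\E_{\pi_s}S-\sum_jw_j$. Hence
$$
\frac{d}{ds}\log\E e^{sS(X^\Lambda)}=\E_{\pi_s}S\le\frac{\theta}{\theta-e^t\rho}\sum_jw_j .
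$$
It remains to integrate over $s\in[0,t]$ and to note that $X_i^\Lambda\le S(X^\Lambda)$.
\end{proof}

\subsection{BackPressure}

Here jobs move along links $(i,j)$, where $j$ is either another queue with $\dist(i,j)\le1$ or the exit, whose queue length is $0$. A link is located at the site of $i$. The set $\C$ now consists of vectors $(\mu_{ij})$ of link rates and satisfies the assumptions of Section \ref{sec:model}. The exogenous arrival rates are $\lambda_i\ge0$. BackPressure \cite{TE} chooses $\psi(x)\in\C$ to maximise $\sum_{(i,j)}\mu_{ij}(g(x_i)-g(x_j))$, and leaves idle the links with $g(x_i)\le g(x_j)$.

\begin{theorem}\label{thm:bp}
Let $b=1$ and let $g$ satisfy Condition (G). Assume that for some $\nu\in\C$ and $\varepsilon>0$,
$$
\sum_j\nu_{ij}-\sum_j\nu_{ji}\ge\lambda_i+\varepsilon\quad\text{for all }i.
$$
Then the network is uniformly stable under BackPressure. Moreover, there are $\theta<1$ and $C$ such that $\E g(X_i^\Lambda)\le CZ_o(\theta)$ for all $\Lambda$, all sites $o$ and all queues $i$ at $o$.
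\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:bp}]
The weights are handled as in \cite{Ka}, and Lemma \ref{lem:interp} takes care of interference. Let $R'$ bound the total link rate into, and out of, any queue. Then also $\lambda_i\le R'$. Write $g_i=g(x_i)$, $S=\sum_iw_ig_i$ and
$$
\Gamma(\mu)=\sum_iw_ig_i\Bigl(\sum_j\mu_{ij}-\sum_j\mu_{ji}\Bigr),\qquad\Gamma'(\mu)=\sum_{(i,j)}w_i\mu_{ij}(g_i-g_j).
$$
Lemma \ref{lem:interp} and optimality give $\Gamma'(\psi)\ge\theta\Gamma'(\nu)$. Along a link between two queues, $|w_i-w_j|\le(\theta^{-1}-1)w_j$. So $|\Gamma-\Gamma'|\le R'(\theta^{-1}-1)S$ on $\C$. For $\theta$ close to $1$, depending only on $\varepsilon$ and $R'$, it follows that
$$
\Gamma(\psi)\ge\theta\Gamma(\nu)-2R'(\theta^{-1}-1)S\ge\sum_iw_ig_i(\lambda_i+\varepsilon/2).
$$
For $F(x)=\sum_{i\in\Lambda}w_iG(x_i)$ we then have, by Condition (G),
$$
\gen F\le\sum_iw_i\lambda_ig_i-\Gamma(\psi)+2R'\sum_{i\in\Lambda}w_i\bigl(g(x_i+1)-g_i\bigr)\le\sum_{i\in\Lambda}w_i\Bigl(C_0-\frac\varepsilon4\,g_i\Bigr),
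$$
with $C_0$ depending only on $g$, $\varepsilon$ and $R'$. The drift bound completes the proof.
\end{proof}

\section{A fluid criterion for infinite networks}\label{sec:fluid}

\subsection{Model and fluid sample paths}

Consider a network on $\G$ with arrivals $x\to x+e_i$, departures $x\to x-e_i$, and transfers $x\to x-e_i+e_j$ with $\dist(i,j)\le1$. The rates are arbitrary functions of the state, subject to two conditions: they have finite range, and the total rate of the transitions that change any one coordinate is at most $R$. Since a site may hold several queues, this includes Markovian multiclass networks under preemptive priorities. No assumption is made on the growth of $\G$.

Let $\delta_i(x)$ be the rate at which $x_i$ increases minus the rate at which it decreases. For a right-continuous path $x(\cdot)$ in $\Z_+^\N$ put
$$
M_i[x](t)=x_i(t)-x_i(0)-\int_0^t\delta_i(x(s))\,ds .
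$$
The network need not be homogeneous, so we must be able to take limits around a moving point. For each queue $i$, list all the queues as $i[1]=i,i[2],i[3],\ldots$ in order of non-decreasing distance from $i$.

A {\em fluid sample path} (FSP) on $[0,\tau]$ is a family of real functions $y=(y_k(\cdot))_{k\ge1}$ for which there are numbers $r_n\to\infty$, queues $i_n$ and paths $x^n(\cdot)$ such that, for every $k$,
$$
\frac1{r_n}\,x^n_{i_n[k]}(r_nt)\to y_k(t),\qquad\frac1{r_n}\,M_{i_n[k]}[x^n](r_nt)\to0,
$$
uniformly in $t\in[0,\tau]$. In a translation-invariant network on $\Z^d$ the moving point plays no role, and FSPs are solutions of the usual fluid equations on the whole lattice, as in \cite{SS2}.

Each $y_k$ is $R$-Lipschitz. The class of FSPs is closed under restriction, time shifts and the scaling $y\mapsto y(c\,\cdot)/c$. Write $\|y(t)\|=\sup_ky_k(t)$. We call the network {\em fluid stable} if there is $T>0$ such that every FSP on $[0,T]$ with $\|y(0)\|\le1$ has $\|y(T)\|\le1/2$.

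\subsection{Stability and tail bounds}

\begin{theorem}\label{thm:fluid}
Assume that the network is fluid stable. Let the initial state satisfy $\sup_i\P(X_i(0)>u)\le C_0e^{-c_0u}$ for all $u\ge0$, with some $C_0,c_0>0$. Then there are $C,c>0$ such that
\begin{equation}\label{eq:tails}
\P(X_i(t)>u)\le Ce^{-cu}\quad\text{for all }i\in\N,\ t\ge0,\ u\ge0 .
\end{equation}
Moreover, the process has a stationary distribution that satisfies the same bound.
\end{theorem}

The hypothesis involves all queues at once, whereas in the stochastic system some queues are always atypical. The first step is to make the hypothesis local, with a neighbourhood that does not depend on the scale.

\begin{lemma}\label{lem:finite}
If the network is fluid stable, there is an integer $J$ with the following property. Let $r\ge J$, let $i$ be a queue, and let $x(\cdot)$ be a path such that $|M_{i[k]}[x](t)|\le r/J$ for all $k\le J$ and $t\le rT$. Then:
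\begin{itemize}
\item[(a)] if $x_{i[k]}(0)\le r$ for all $k\le J$, then $x_i(rT)\le2r/3$;
\item[(b)] if $x_{i[k]}(0)\le r/J$ for all $k\le J$, then $x_i(t)\le2r/3$ for all $t\le rT$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We first check that an FSP with $y(0)=0$ is identically zero. By shifting and scaling, $\|y(s)\|\le a$ implies $\|y(s+aT)\|\le a/2$. Given $t>0$, start from $s=0$ and $a=t/(2T)$. By induction,
$$
\bigl\|y\bigl((1-2^{-n})t\bigr)\bigr\|\le2^{-n}t/(2T)\quad\text{for all }n,
$$
and so $y(t)=0$ by continuity.

Now suppose that the assertion fails for every $J=n$, with some $r_n\ge n$, $i_n$ and $x^n$. For $k\le n$, the function $x^n_{i_n[k]}(r_nt)/r_n$ starts in $[0,1]$ and is within $1/n$ of an $R$-Lipschitz function on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence that converges to an FSP $y$ on $[0,T]$.

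If (a) fails for infinitely many $n$, we obtain an FSP with $\|y(0)\|\le1$ and $y_1(T)\ge2/3$. If (b) fails for infinitely many $n$, we obtain one with $y(0)=0$ and $\max_ty_1(t)\ge2/3$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Write $M_j=M_j[X]$. The coordinate $X_j$ makes jumps of size $\pm1$ at total rate at most $R$. So for each real $a$ the process $\exp\bigl(aM_j(t)-Rt(e^{|a|}-1-|a|)\bigr)$ is a supermartingale. Taking $|a|$ small and using the maximal inequality, we find $c_1>0$ such that for all $j$, $s$ and $r$,
\begin{equation}\label{eq:conc}
\P\Bigl(\sup_{t\le rT}|M_j(s+t)-M_j(s)|>r/J\Bigr)\le2e^{-c_1r}.
\end{equation}

Put $Q(t,u)=\sup_i\P(X_i(t)>u)$, and let $r\ge J$. If $t\ge rT$, apply Lemma \ref{lem:finite}(a) on the interval $[t-rT,t]$. With \eqref{eq:conc} and a union bound, this gives
\begin{equation}\label{eq:rec}
Q(t,2r/3)\le J\,Q(t-rT,r)+2Je^{-c_1r}.
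\end{equation}
If $t<rT$, apply Lemma \ref{lem:finite}(b) on $[0,rT]$ to get
\begin{equation}\label{eq:stop}
Q(t,2r/3)\le JC_0e^{-c_0r/J}+2Je^{-c_1r}.
\end{equation}
In words, a large queue requires an even larger queue nearby at an earlier time, or a large initial queue, or a large deviation.

Fix $t\ge0$ and $u\ge J$. Apply \eqref{eq:rec} successively with $r=(3/2)^nu$, $n=1,2,\ldots$, for as long as the remaining time is at least $rT$. This stops after finitely many steps, and then we apply \eqref{eq:stop}. With $c=\min\{c_0/J,c_1\}$ we obtain
$$
Q(t,u)\le(C_0+2)\sum_{n\ge1}J^ne^{-c(3/2)^nu}\le(C_0+2)\,e^{-cu}\sum_{n\ge1}J^ne^{-cJ((3/2)^n-1)} .
$$
The last series converges and depends on neither $t$ nor $u$. Enlarging the constant to cover $u<J$ proves \eqref{eq:tails}.

By \eqref{eq:tails}, the time averages of the laws of $X(t)$ are tight. The process is Feller, so any of their limit points is stationary, and it inherits \eqref{eq:tails}.
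\end{proof}

\begin{remark}
Fluid stability of the infinite network cannot be replaced by stability of all its truncations, as the MaxWeight example of Section \ref{sec:lower} shows. It also matters that FSPs include all limits with vanishing noise. Stability of the typical fluid limits alone does not give exponential tails even in finite networks \cite{GM}.
\end{remark}

\subsection{Applications}

We first consider a single-hop network with one queue per site and service rates
\begin{equation}\label{eq:sinr}
\psi_i(x)=\phi\Bigl(\frac{x_i}{N_0+\sum_ja_{ij}x_j}\Bigr).
\end{equation}
Here $N_0\ge0$ is the background noise, $a_{ii}=1$, $a_{ij}\ge0$, and $a_{ij}=0$ when $\dist(i,j)>1$. The function $\phi$ is continuous and non-decreasing on $[0,1]$, with $\phi(0)=0$. Shannon rates correspond to $\phi(z)=\log(1+z)$. We assume neither symmetry nor periodicity.

\begin{corollary}\label{cor:sinr}
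Suppose that there are $\varepsilon>0$, $p_->0$ and numbers $p_i\in[p_-,1]$ such that
$$
\lambda_i+\varepsilon\le\phi\Bigl(\frac{p_i}{\sum_ja_{ij}p_j}\Bigr)\quad\text{for all }i .
$$
Then the network with rates \eqref{eq:sinr} is fluid stable, and the conclusions of Theorem \ref{thm:fluid} hold.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:sinr}]
We adapt the Lyapunov function of \cite{SS2}. Take an FSP with $\|y(0)\|\le1$, and pass to a subsequence along which $p_{i_n[k]}\to\hat p_k$ for every $k$. The functions $y_k/\hat p_k$ and their supremum $H$ are all $(R/p_-)$-Lipschitz. Choose $\eta\in(0,1/2)$ such that $\phi((1-2\eta)z)\ge\phi(z)-\varepsilon/2$ for all $z\in[0,1]$.

Suppose that $y_k/\hat p_k>(1-\eta)H$ on a closed time interval, and put $i=i_n[k]$. As the degrees are bounded, the neighbours of $i$ are among $i_n[1],\ldots,i_n[k']$ for some $k'$ independent of $n$. So for large $n$, throughout the interval, the argument of $\phi$ in $\psi_i(x^n)$ is at least $(1-2\eta)p_i/\sum_ja_{ij}p_j$. Hence $\delta_i(x^n)\le-\varepsilon/2$, and $y_k/\hat p_k$ decreases at rate at least $\varepsilon/2$ on the interval.

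Fix $t$ with $H(t)>0$, and let $s>0$ be small. The previous paragraph applies on $[t,t+s]$ to all $k$ with $y_k(t)/\hat p_k>(1-\eta/2)H(t)$. For the other $k$, the Lipschitz bound keeps $y_k/\hat p_k$ below $H(t)-\varepsilon s/2$. Therefore $H(t+s)\le H(t)-\varepsilon s/2$. Since $H(0)\le1/p_-$, we conclude that $y(T)=0$ for $T=2/(\varepsilon p_-)$.
\end{proof}

Our second example is not monotone. Consider one queue at each point of $\Z^d$, with service rates
$$
\psi_i(x)=\frac{x_i}{N_0+\sum_ja_{j-i}x_j}.
$$
Exogenous jobs arrive at each queue at rate $q\lambda$, where $q\in(0,1]$. A job served at $i$ moves to $j$ with probability $p_{j-i}$, and leaves the network with probability $q$. The sequences $(a_l)$ and $(p_l)$ are non-negative, symmetric and finitely supported, with $a_0=1$, $p_0=0$ and $\sum_lp_l=1-q$. They need not be related to each other. In \cite{SS} both are uniform on the nearest neighbours, $N_0=0$, and a first-moment bound is obtained.

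\begin{corollary}\label{cor:multi}
Put $\bar a=\sum_la_l$. If $\lambda<1/\bar a$, this multi-hop network is fluid stable, and the conclusions of Theorem \ref{thm:fluid} hold.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
Choose the lists $i[\cdot]$ to be translates of each other, so that FSPs are indexed by $\Z^d$. Let $A$ and $P$ be the convolutions with $(a_l)$ and $(p_l)$, and write $\langle\cdot,\cdot\rangle$ for the usual pairing. Take an FSP with $\|y(0)\|\le1$, so that $\|y(t)\|\le1+Rt$. Along a subsequence, the scaled integrals of the service rates converge to Lipschitz functions with derivatives $\sigma_i(t)\in[0,1]$. For almost all $t$,
\begin{equation}\label{eq:fsp}
y'=(I-P)(\lambda-\sigma),\qquad\sigma_i\,(Ay)_i=y_i .
\end{equation}
The second identity follows from the form of $\psi_i$ when $(Ay)_i>0$, and otherwise both sides vanish.

Put $W=A\sum_{n\ge0}P^n$. This is a convolution with a symmetric, non-negative, exponentially decaying kernel. The kernel has total mass $\bar a/q$ and is at least $1$ at the origin, and $W(I-P)=(I-P)W=A$. Fix a site $o$ and a small $\kappa>0$, and let $w_i=e^{-\kappa|i-o|}$. With products of vectors taken coordinate-wise, put $V=\langle wy,Wy\rangle$. By \eqref{eq:fsp} and symmetry,
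$$
V'=\bigl\langle(I-P)(wWy)+A(wy),\ \lambda-\sigma\bigr\rangle .
$$
If $K$ is any of $A$, $P$, $W$, with kernel $(K_l)$, and $u\ge0$ is bounded, then
$$
\sum_j\bigl|(K(wu))_j-w_j(Ku)_j\bigr|\le\langle w,u\rangle\sum_lK_l\bigl(e^{\kappa|l|}-1\bigr)=O(\kappa)\langle w,u\rangle .
$$
In particular, $\langle w,Ku\rangle=\bigl(\sum_lK_l+O(\kappa)\bigr)\langle w,u\rangle$. Since $|\lambda-\sigma_i|\le1$, these estimates and \eqref{eq:fsp} give
$$
V'=2\langle wAy,\lambda-\sigma\rangle+O(\kappa)\langle w,y\rangle=\bigl(2\lambda\bar a-2+O(\kappa)\bigr)\langle w,y\rangle .
$$
Fix $\kappa$ so small that $V'\le-(1-\lambda\bar a)\langle w,y\rangle$. As $V\le(\bar a/q)(1+Rt)\langle w,y\rangle$, we have $V'\le-cV/(1+Rt)$ for some $c>0$. Hence
$$
y_o(t)^2\le V(t)\le V(0)(1+Rt)^{-c/R}\le\frac{\bar a}{q}\Bigl(\sum_le^{-\kappa|l|}\Bigr)(1+Rt)^{-c/R}.
$$
The right-hand side depends on neither $o$ nor the FSP, and it is below $1/4$ for large $t$.
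\end{proof}

\end{document}
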